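# A short proof of the equivalence of explosion and min-summability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amini, Devroye, Griffiths and Olver proved that a branching random walk with nonnegative steps and a sufficiently heavy-tailed offspring distribution explodes exactly when the smallest steps of the successive generations have a finite sum. We give a short proof of the strong form of this theorem, in which one exceptional set of trees serves for all step distributions. The proof follows a backward orbit of the offspring generating function and needs no estimate of the generation sizes. The same method determines all offspring distributions for which the equivalence holds.

## 1. Introduction

The purpose of this paper is to give a short proof of the Equivalence theorem of Amini, Devroye, Griffiths and Olver [1]. That theorem decides when a heavy-tailed branching random walk runs through infinitely many generations within a bounded distance.

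We use the language of weighted trees. Let $T$ be a Galton–Watson tree with offspring distribution $Z$, where $1<\mathbb E Z\le\infty$. Write $Z_n$ for the size of generation $n$, and $\sigma>0$ for the probability of *survival*, that is, the probability that $T$ is infinite. The $Z_n$ edges between generations $n-1$ and $n$ form *level $n$*. The edges receive independent weights, each distributed as a nonnegative random variable $W$. For any random variable $X$ we write $F_X^{-1}(u)=\inf\{t:\mathbb P\{X\le t\}\ge u\}$, $0<u<1$.

### Explosion and min-summability

An infinite weighted tree *explodes* if some infinite path from the root has finite total weight. It is *min-summable* if the minimum weights of its levels have a finite sum.

For a fixed infinite tree $T$, let $\mathcal W_{\rm EX}(T)$ be the set of weight distributions for which it explodes almost surely, and $\mathcal W_{\rm MS}(T)$ the set for which it is min-summable almost surely. An infinite path meets every level, so
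$$\mathcal W_{\rm EX}(T)\subseteq\mathcal W_{\rm MS}(T).$$
Let $\mathcal W_{\rm EX}(Z)$ be the set of $W$ that belong to $\mathcal W_{\rm EX}(T)$ almost surely on survival, and define $\mathcal W_{\rm MS}(Z)$ in the same way.

### Main results

Following [1], call $Z$ *plump* if there is an $\varepsilon>0$ such that
$$\mathbb P\{Z\ge m^{1+\varepsilon}\}\ge 1/m\qquad\text{for all large integers } m. \tag{1.1}$$
A plump distribution has infinite mean.

Put $K(s)=1-\mathbb E(1-s)^Z$. This function is an increasing bijection of $[0,\sigma]$. Fix any $s_0\in(0,\sigma)$ and define $s_1,s_2,\ldots$ by
$$K(s_{n+1})=s_n. \tag{1.2}$$
Finally, let
$$\mathcal S=\Big\{W:\ \sum_{n}F_W^{-1}(s_n)<\infty\Big\}.$$

**Equivalence theorem** ([1]). *If $Z$ is plump then, almost surely on survival,*
$$\mathcal W_{\rm EX}(T)=\mathcal W_{\rm MS}(T)=\mathcal S.$$
*In particular, $\mathcal W_{\rm EX}(Z)=\mathcal W_{\rm MS}(Z)=\mathcal S$.*

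The exceptional set of trees does not depend on $W$, so this contains both forms of the theorem in [1]. Nothing is assumed about $W$ beyond nonnegativity, and atoms need no separate treatment.

The idea of the proof is as follows. If each vertex of generation $k$ has some property independently with probability $s_{n+k}$, then at least one of them has it with probability exactly $s_n$. Searching $k$ generations deep therefore gains $k$ steps along the sequence $(s_n)$. To build an infinite path we need to keep only one of these steps. When $Z$ is plump, the other $k-1$ pay for the requirement that the $k$ edges used are light.

In [1] the common set is described through the quantiles of $Z$. We recover that description too.

**Theorem 1.1** ([1, Theorem 1.3]). *Let $Z$ be plump, and let $h(0)>1$ be large enough that the sequence $h(n+1)=F_Z^{-1}(1-1/h(n))$ tends to infinity. Then $W\in\mathcal S$ if and only if $\sum_nF_W^{-1}(1/h(n))<\infty$.*

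The final section of [1] asks for a characterization of the offspring distributions for which explosion and min-summability are equivalent. Our method gives one, which to our knowledge is new.

**Theorem 1.2.** *For any offspring distribution with $\mathbb EZ>1$, the following are equivalent:*

(i) *$\mathcal W_{\rm EX}(T)=\mathcal W_{\rm MS}(T)$ almost surely on survival;*

(ii) *$\mathcal W_{\rm EX}(Z)=\mathcal W_{\rm MS}(Z)$;*

(iii) *there is an integer $C\ge2$ such that $s_{Cn}\le s_n^{\,n}$ for all large $n$.*

### Further related work

The proof in [1] bounds $Z_n$ from both sides by a recursively defined "speed" and translates min-summability into a condition on that speed. It then uses Chernoff bounds to analyze an algorithm that selects a path according to both degrees and weights. A further argument passes to almost every tree. None of these steps is needed here.

The closest earlier argument is Komjáthy's [8]. She deletes edges whose weight exceeds a generation-dependent threshold and shows that what remains can survive. This reproves that min-summability implies explosion for *plump power laws*, a subclass that excludes tails such as $1/\log x$. Our Lemma 3.2 is a thinning argument of the same kind, and such thinning also appears in [2] and [3]. What we add is to thin in blocks of generations and to take the thresholds from (1.2). The same sequence then controls the level minima through an exact identity, and no upper bound on the tail of $Z$ is required.

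The study of explosion through generating functions goes back to Sevast'yanov [11] and Grey [5]. Vatutin's sufficient condition [12], as quoted in [1], also combines iterates of $K$ with quantiles of $W$. Backward iterates of the generating function are the classical normalizing sequence of Seneta [10] and Heyde [7], and were used for infinite means by Grey [6] and by Schuh and Barbour [9]. We use none of the theorems of these papers.

### Organization of the paper

Section 2 collects the facts we need about $K$, and Section 3 proves the Equivalence theorem. These two sections are independent of the rest. Theorem 1.1 is proved in Section 4 and Theorem 1.2 in Section 5.

## 2. Preliminaries

### The generating function

We use the following textbook facts [4, Chapter I]. The function $K$ is continuous, strictly increasing and concave on $[0,1]$. It fixes $0$ and $\sigma$, and $K(s)>s$ for $0<s<\sigma$. Its $n$th iterate satisfies
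$$K^n(s)=1-\mathbb E(1-s)^{Z_n},\qquad \lim_{n\to\infty}K^n(s)=\sigma\quad(0<s\le1). \tag{2.1}$$
Thus, *if the vertices of generation $n$ are marked independently with probability $s$, then $K^n(s)$ is the probability that at least one is marked.*

We also use the elementary bounds
$$\tfrac12\min\{1,sz\}\le1-(1-s)^z\le\min\{1,sz\}\qquad(0\le s\le 1,\ z=0,1,2,\ldots). \tag{2.2}$$

**Lemma 2.1.** *The sequence $(s_n)$ is decreasing and summable. If $Z$ is plump and $\gamma=1+\varepsilon/2$, then $K(s)\ge s^{1/\gamma}$ for all small $s$, and hence $s_{n+1}\le s_n^\gamma$ for all large $n$.*

*Proof.* The sequence decreases because $K(s)>s$ on $(0,\sigma)$. It is summable because concavity gives $s_n/s_{n+1}=K(s_{n+1})/s_{n+1}\ge K(s_0)/s_0>1$.

If $Z$ is plump, apply (2.2), and then (1.1) with $m=\lceil s^{-1/(1+\varepsilon)}\rceil$. For small $s$ this gives
$$K(s)\ge\tfrac12\,\mathbb P\{Z\ge1/s\}\ge\tfrac14\,s^{1/(1+\varepsilon)}\ge s^{1/\gamma}.\qquad\square$$

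### Uniform labels

Give the edges $e$ of $T$ independent *labels* $U_e$, uniform on $(0,1)$. For any $W$, the numbers $F_W^{-1}(U_e)$ are independent copies of $W$, and they are nondecreasing functions of the labels. A statement about the labels therefore applies to all weight distributions at once. Let $L_n$ be the smallest label at level $n$, with $L_n=\infty$ if the level is empty.

## 3. Proof of the Equivalence theorem

We need a lower bound on the labels of a whole level, and an upper bound on the labels along one path. Neither lemma assumes plumpness.

**Lemma 3.1.** *Almost surely, $L_n>s_{2n}$ for all large $n$.*

*Proof.* By (2.1) and (1.2), $\mathbb P\{L_n\le s_{2n}\}=K^n(s_{2n})=s_n$. This is summable, so the Borel–Cantelli lemma applies. $\square$

**Lemma 3.2.** *For $j\ge0$, let $k_j$ be positive integers and let $p_j,u_j\in(0,1]$ satisfy*
$$p_j^{k_j}\,K^{k_j}(u_{j+1})\ge u_j. \tag{3.1}$$
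*Then, almost surely on survival, some vertex starts an infinite descending path whose first $k_0$ labels are at most $p_0$, whose next $k_1$ labels are at most $p_1$, and so on.*

*Proof.* For $j\le m$, call a vertex *$(j,m)$-good* if it starts a descending path made of $k_j$ edges with labels at most $p_j$, then $k_{j+1}$ edges with labels at most $p_{j+1}$, and so on, ending with $k_{m-1}$ edges with labels at most $p_{m-1}$. Every vertex is $(m,m)$-good.

We show by downward induction on $j$ that the root is $(j,m)$-good with probability at least $u_j$. Suppose this holds for $j+1$. By the branching property and (2.1), generation $k_j$ contains a $(j+1,m)$-good vertex with probability at least $K^{k_j}(u_{j+1})$. Choose the leftmost such vertex. This choice does not involve the labels of levels $1,\ldots,k_j$. So, with conditional probability $p_j^{k_j}$, all labels on the path from the root to the chosen vertex are at most $p_j$, and the root is then $(j,m)$-good. By (3.1), the induction is complete.

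The events that the root is $(0,m)$-good decrease with $m$, so they all occur with probability at least $u_0$. In that case the root starts an infinite path of the required kind, by König's lemma. Hence some vertex of generation $N$ starts such a path with probability at least $K^N(u_0)$, which tends to $\sigma$ as $N\to\infty$. The existence of such a path implies survival, and survival has probability $\sigma$. $\square$

*Proof of the Equivalence theorem.* Replacing $s_0$ by a later term of the sequence does not change $\mathcal S$. By Lemma 2.1, we may therefore assume that $s_{n+1}\le s_n^\gamma$ for all $n$. Choose an integer $k\ge1$ with $\gamma^{k-1}\ge k+1$, and set
$$k_j=k,\qquad p_j=s_j,\qquad u_j=s_{j+k-1}.$$
Then (3.1) holds, because
$$s_j^k\,K^k(s_{j+k})=s_j^{k+1}\ge s_j^{\gamma^{k-1}}\ge s_{j+k-1}.$$
By Fubini's theorem, for almost every infinite $T$, the labels of $T$ almost surely satisfy the conclusions of Lemmas 3.1 and 3.2. Fix such a tree. No weight distribution has been involved so far.

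Now let $W$ be arbitrary and give each edge $e$ the weight $F_W^{-1}(U_e)$. The numbers $a_n=F_W^{-1}(s_n)$ are finite and nonincreasing.

- If $\sum a_n<\infty$, the path of Lemma 3.2 has weight at most $k\sum a_n$. Joining it to the root adds finitely many edges, so $W\in\mathcal W_{\rm EX}(T)$.
- If $\sum a_n=\infty$, then $\sum a_{2n}=\infty$ by monotonicity. By Lemma 3.1, the minimum weight at level $n$ is at least $a_{2n}$ for all large $n$, so $W\notin\mathcal W_{\rm MS}(T)$.

Therefore $\mathcal S\subseteq\mathcal W_{\rm EX}(T)\subseteq\mathcal W_{\rm MS}(T)\subseteq\mathcal S$. $\square$

## 4. An equivalent condition for min-summability

It remains to compare $s_n$ with $1/h(n)$. We use the fact that a nonincreasing nonnegative sequence is summable if and only if it is summable along any one arithmetic progression.

*Proof of Theorem 1.1.* For large real $m$, condition (1.1) at the integer $\lceil m\rceil-1$ gives
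$$F_Z^{-1}(1-1/m)\ge(m-1)^{1+\varepsilon}\ge m^\gamma.$$
In particular, $h(n)\to\infty$ whenever $h(0)$ is large. Put $x_n=1/h(n)$. For all large $n$,
$$x_{n+1}\le x_n^\gamma\qquad\text{and}\qquad \mathbb P\{Z>h(n+1)\}\le x_n\le\mathbb P\{Z\ge h(n+1)\}. \tag{4.1}$$

Choose an integer $c$ with $\gamma^{c-2}\ge2$. We claim that, for all large $n$,
$$K(x_{n+c})\le x_n\le K^2(x_{n+1}). \tag{4.2}$$
For the first inequality, (2.2) and (4.1) give
$$K(x_{n+c})\le\mathbb P\{Z>h(n+2)\}+x_{n+c}\,h(n+2)\le x_{n+1}+x_{n+2}\le x_n.$$
For the second, they give $K(x_{n+1})\ge x_n/2$, and Lemma 2.1 gives $K(x_n/2)\ge(x_n/2)^{1/\gamma}\ge x_n$.

Take $N$ so large that $x_N<\sigma$ and that (4.1) and (4.2) hold for $n\ge N$. By the Equivalence theorem, $\mathcal S$ does not depend on $s_0$, so we may take $s_0=x_N$. Since $K$ is strictly increasing, (4.2) yields by induction
$$x_{N+cn}\le s_n\qquad\text{and}\qquad s_{2n}\le x_{N+n}\qquad(n\ge0).$$
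Hence $\sum F_W^{-1}(s_n)$ and $\sum F_W^{-1}(x_n)$ converge or diverge together. $\square$

## 5. The sharp condition for equivalence

We now prove Theorem 1.2. That (i) implies (ii) is immediate. To deduce (i) from (iii), we apply Lemma 3.2 with blocks of growing length.

*Proof that* (iii) *implies* (i). Let $D=C^2$. Choose $m_0\ge D^2$ so that (iii) holds for $n\ge m_0$. For such $n$,
$$s_{Dn}\le s_{Cn}^{\,Cn}\le s_n^{\,Cn^2}\le s_n^{\,D^2n}.$$
Put $m_j=D^jm_0$, and set
$$k_j=m_{j+2}-m_j,\qquad p_j=s_{m_j},\qquad u_j=s_{m_{j+1}}.$$
Then (3.1) holds, because
$$p_j^{k_j}K^{k_j}(u_{j+1})=s_{m_j}^{\,k_j+1}\ge s_{m_j}^{\,D^2m_j}\ge u_j.$$
With $a_n=F_W^{-1}(s_n)$, the path of Lemma 3.2 has weight at most $D^2\sum_jm_ja_{m_j}$. By Cauchy's condensation test, this is finite whenever $\sum a_n<\infty$. The rest of the proof in Section 3 applies without change. $\square$

For the remaining implication we need a counterpart to Lemma 3.1.

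**Lemma 5.1.** *Almost surely on survival, $L_n\le s_{\lfloor n/2\rfloor}$ for all large $n$.*

*Proof.* Let $\rho=(\sigma-K(s_0))/(\sigma-s_0)<1$. The function $K$ maps $[s_0,1]$ into itself. By concavity and monotonicity, $|K(s)-\sigma|\le\rho|s-\sigma|$ on this interval. Hence
$$\mathbb P\{Z_n>0,\ L_n>s_{\lfloor n/2\rfloor}\}=K^n(1)-K^{\lceil n/2\rceil}(s_0)\le2\rho^{n/2},$$
and the Borel–Cantelli lemma applies. $\square$

The following construction and path count adapt those of [1, Proposition 5.4], with $(s_n)$ in place of a speed.

*Proof that* (ii) *implies* (iii). Suppose that (iii) fails. Using its failure for $C=2\cdot4^j$, choose positive integers $n_1<n_2<\cdots$ such that, with $N_j=4^jn_j$,
$$s_{n_j}\le\tfrac1{16}\qquad\text{and}\qquad s_{n_j}^{\,n_j}<s_{2N_j}.$$
Define the bounded nondecreasing function
$$\varphi(u)=\sum_{j\ge1}\frac{\mathbf 1\{u>s_{n_j}\}}{2^jn_j}.$$
Give each edge $e$ the weight $\varphi(U_e)$, and let $W$ have the distribution of this weight. Since $\sum_{n\ge0}\varphi(s_n)=\sum_{j\ge1}2^{-j}<\infty$, Lemma 5.1 shows that $W\in\mathcal W_{\rm MS}(Z)$.

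Let $A_j$ be the event that some path from the root to generation $N_j$ has weight less than $2^{j-1}$. Write $n=n_j$ and $N=N_j$. Any $N/2$ edges with labels above $s_n$ have total weight at least $N/(2^{j+1}n)=2^{j-1}$. So a path witnessing $A_j$ has at least $N/2$ labels that are at most $s_n$. For a given path, this has probability at most
$$2^Ns_n^{N/2}\le s_n^{N/4}\le s_n^{\,n}<s_{2N}.$$
A union bound conditional on $T$, followed by (2.2) and (2.1), gives
$$\mathbb P\{A_j\}\le\mathbb E\min\{1,s_{2N}Z_N\}\le2K^N(s_{2N})=2s_N.$$
Thus $\sum_j\mathbb P\{A_j\}<\infty$. Explosion would force $A_j$ to occur for all large $j$, so it has probability zero. Hence $W\notin\mathcal W_{\rm EX}(Z)$, and (ii) fails. $\square$

## 6. Conclusion

Plumpness enters the proof of the Equivalence theorem only through the inequality $s_{n+1}\le s_n^\gamma$. Theorem 1.2 shows that the much weaker inequality $s_{Cn}\le s_n^{\,n}$ is exactly what is needed. It holds, for example, when $\log\log(1/s_n)=\log^2n+O(\log n)$, and it fails when $\log\log(1/s_n)=o(\log^2n)$. This agrees with the threshold observed at the end of [1]. When the inequality fails, min-summability no longer decides explosion, and we have not addressed what criterion should replace it.
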